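\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\WDP}{W_B^{\mathrm{DP}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title[The Bott--Borel--Weil theorem for diagonal ind--groups]
{A short proof of the Bott--Borel--Weil theorem for diagonal ind--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a direct limit of simple algebraic groups of growing rank, and let $B\subset G$ be a
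Borel ind--subgroup. For diagonal $G$, Dimitrov and Penkov described the cohomology of the
equivariant line bundles on $G/B$ by means of a Weyl group $W_B$, and showed that each nonzero
cohomology group is the dual of a highest weight module. We derive their theorem from the classical
Bott--Borel--Weil theorem by a short argument, which follows one explicit cocycle along the direct
system. The argument does not distinguish between Lie types and does not require the embeddings to be
diagonal. It also shows that, for certain Borel ind--subgroups in type $B$, one reflection must be
adjoined to the original group $W_B$ for the theorem to hold.
\end{abstract}

\maketitle

\section*{Introduction}

The Bott--Borel--Weil theorem realizes the simple modules of a reductive group in the cohomology of
line bundles on its flag variety. Versions of it for direct limits of groups were developed by
Natarajan, Rodr\'iguez-Carrington, and Wolf \cite{NRW}, \cite{W} in the analytic setting, and by
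Dimitrov, Penkov, and Wolf \cite{DPW} in the algebraic one.

Consider a direct limit $G$ of simple algebraic groups
$$
G_1\to G_2\to\ldots,
$$
a Borel ind--subgroup $B=\varinjlim B_n$, and an equivariant line bundle $\cO_{-\lambda}$ on $G/B$. By
\cite{DPW}, this bundle has at most one nonzero cohomology group, which is then the dual of a simple
module. It remains to decide when such a group exists, and whether the simple module has a highest
weight. For diagonal ind--groups these questions were answered by Dimitrov and Penkov
\cite[Theorem 27]{DP}. They constructed a group $W_B$ and showed that the cohomology is nonzero
precisely when $w\cdot\lambda$ is dominant for some $w\in W_B$, in which case it is
$V_B(w\cdot\lambda)^*$. Their proof, the only one known to us, factors each embedding $G_m\to G_n$
through a product of copies of $G_m$ and tracks K\"unneth components through the resulting
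two--parameter system. It relies on a theorem of Dimitrov and Roth on cup products \cite{DR} and on
results of Tsanov on pullbacks \cite{T}, and it needs a further factorization in type $B$.

The proof given here uses none of these. Apart from textbook facts, its inputs are the classical
Bott--Borel--Weil theorem and the description of cohomology on $G/B$ as an inverse limit. Let $w_n$ be
the Weyl group element for which $w_n\cdot\lambda_n$ is dominant. Following Kostant \cite{K}, we
represent the cohomology on $G_n/B_n$ by the product of an exterior form $\Omega_{w_n}$ and an extreme
weight vector $v_n$, and we treat the two factors separately. The forms are compatible under
restriction exactly when $(w_n)$ is a product of simple reflections which persist along the direct
system (Proposition \ref{forms}). When this is so, the vectors and the highest weights are
automatically compatible (Proposition \ref{vectors}). Both statements come down to the stabilization
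of a bounded monotone sequence. The idea of computing pullbacks on Kostant's cocycles is Tsanov's; the
small part of his criterion that we need is proved in Lemma \ref{pullback}.

The outcome, Theorem \ref{main}, holds for arbitrary embeddings of simple groups. For this class of
ind--groups it therefore settles the highest weight problem recalled in the introduction of \cite{DP}.
Diagonal embeddings enter only in section \ref{diagonal}, where we identify our group $W_B$ with the one
in \cite{DP}. The identification has one exception. For some Borel ind--subgroups in type $B$ our group
has one more generator, and Example \ref{typeB} shows that the nonvanishing criterion is false without
it. All references to \cite{DP} are to the arXiv version.

\section{Ind--groups: definitions and notation}\label{notation}

The ground field $\K$ is algebraically closed of characteristic zero. We fix $G=\varinjlim G_n$, where
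the $G_n$ are connected affine algebraic groups whose Lie algebras
$\fg_1\subset\fg_2\subset\ldots$ are simple, with ranks tending to infinity. The homomorphisms
$G_n\to G_{n+1}$ may have finite kernels. We also fix Cartan and Borel subgroups
$H_n\subset B_n\subset G_n$ which map into $H_{n+1}$ and $B_{n+1}$ respectively, and put
$B=\varinjlim B_n$. Their Lie algebras are $\fh_n\subset\fb_n$, and $\fn_n:=[\fb_n,\fb_n]$, so that
$\fn_n\subset\fn_{n+1}$. The symbol $|_n$ denotes restriction of a weight to $\fh_n$, or of an exterior
form to $\fn_n$. Sequences indexed by $n$ need only be defined for large $n$, and two of them are
identified if they agree for large $n$.

Let $\cP$ be the set of sequences $\lambda=(\lambda_n)$ of characters of the groups $H_n$ with
$\lambda_{n+1}|_n=\lambda_n$, and let $\cP_B^+$ consist of those with all $\lambda_n$ dominant. A highest
weight vector for $\fg_{n+1}$ is also one for $\fg_n$. Hence dominant weights restrict to dominant
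weights, and for $\mu\in\cP_B^+$ there are $G_n$--embeddings of simple highest weight modules
$$
e_n:V_{B_n}(\mu_n)\to V_{B_{n+1}}(\mu_{n+1})
$$
which match the highest weight lines. They are unique up to scalars, and the choice of scalars does not
affect the isomorphism class of the direct system. Its limit is the $G$--module $V_B(\mu)$. A {\it dual
$G$--module} is an inverse limit of finite--dimensional $G_n$--modules, such as
$V_B(\mu)^*=\varprojlim V_{B_n}(\mu_n)^*$.

We write $\Delta_n\supset\Delta_n^+\supset\Pi_n$ for the roots, positive roots, and simple roots of
$\fg_n$, and $\rho_n$ for half the sum of $\Delta_n^+$. The Weyl group is $W_n$, with reflections
$\sigma_\alpha$, length function $\ell_n$, and dot action $w\cdot\eta=w(\eta+\rho_n)-\rho_n$. For
$S\subset\Pi_n$, let $W(S)$ be the subgroup generated by the $\sigma_\alpha$ with $\alpha\in S$. Choose a
basis of root vectors $x_\alpha$ of $\fn_n$, with dual basis $\xi_\alpha$, and for $w\in W_n$ put
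$$
\Phi_w:=\{\alpha\in\Delta_n^+\mid w\alpha\notin\Delta_n^+\},\qquad
\Omega_w:=\bigwedge_{\alpha\in\Phi_w}\xi_\alpha\in\Lambda^\bullet\fn_n^*,
$$
the factors being taken in any order. We use the following standard facts, see \cite{Bou}.

\begin{itemize}
\item[(R1)] The set $\Phi_w$ determines $w$, has $\ell_n(w)$ elements, and has sum
$\rho_n-w^{-1}\rho_n$. Moreover, $w\in W(S)$ if and only if $\Phi_w\subset\Z S$.
\item[(R2)] The $x_\alpha$ with $\alpha\in\Pi_n$ generate $\fn_n$. For distinct $\alpha,\beta\in\Pi_n$
and $k\geq0$, we have $(\operatorname{ad}x_\alpha)^kx_\beta\neq0$ if and only if
$k\leq-\langle\beta,\alpha^\vee\rangle$.
\item[(R3)] Since $\fg_n$ is simple, the inverse of its Cartan matrix has positive entries. Thus
$\Z S$ contains no nonzero dominant weight if $S\neq\Pi_n$.
\end{itemize}

Finally, let $\fu(S)$ be the ideal of $\fn_n$ spanned by the $x_\beta$ with $\beta\notin\Z S$. It is
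generated as an ideal by the $x_\alpha$ with $\alpha\in\Pi_n\setminus S$, because by (R2) the quotient
by the ideal they generate has all its weights in $\Z S$.

\section{The Weyl group $W_B$}\label{weyl}

For $\beta\in\Delta_{n+1}^+$ the form $\xi_\beta|_n$ has weight $-\beta|_n$. So it is either zero, or a
nonzero multiple of $\xi_\alpha$ with $\alpha=\beta|_n\in\Delta_n^+$. In the second case we say that
$\beta$ {\it lies over} $\alpha$. Equivalently, $x_\beta$ occurs in the expansion of $x_\alpha$ in the
basis of $\fn_{n+1}$.

A {\it simple root of $B$} is a sequence $\alpha=(\alpha_n)$ with $\alpha_n\in\Pi_n$ such that
$\alpha_{n+1}$ lies over $\alpha_n$ for large $n$. The sequences $w=(w_n)$ with $w_n\in W_n$ form a group
under termwise multiplication. We define $W_B$ to be its subgroup generated by the elements
$\sigma_\alpha:=(\sigma_{\alpha_n})$, where $\alpha$ runs over the simple roots of $B$.

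\begin{lemma}\label{stable}
Let $S$ be a finite set of simple roots of $B$, and put $S_n:=\{\alpha_n\mid\alpha\in S\}$. For large $n$,
restriction is an isomorphism $\Z S_{n+1}\to\Z S_n$ which identifies the root systems with bases
$S_{n+1}$ and $S_n$, and every positive root in $\Z S_{n+1}$ lies over its restriction.
\end{lemma}

\begin{proof}
Since $\alpha_{n+1}$ determines $\alpha_n$, distinct elements of $S$ have distinct $n$-th terms for large
$n$. Restriction $\Z S_{n+1}\to\Z S_n$ is then bijective. In particular, $\alpha_{n+1}$ is the only root in
$\Z S_{n+1}$ lying over $\alpha_n$, so the homomorphism
$$
\fn_n\to\fn_{n+1}/\fu(S_{n+1})
$$
sends $x_{\alpha_n}$ to a nonzero multiple of $x_{\alpha_{n+1}}$ for each $\alpha\in S$. It is therefore
surjective, and $\xi_\beta|_n\neq0$ for every positive root $\beta\in\Z S_{n+1}$. By (R2), the same
homomorphism gives
$$
0\leq-\langle\beta_{n+1},\alpha_{n+1}^\vee\rangle\leq-\langle\beta_n,\alpha_n^\vee\rangle
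$$
for distinct $\alpha,\beta\in S$. Hence the Cartan matrix of $S_n$ is eventually constant.
\end{proof}

\begin{proposition}\label{forms}
A sequence $w=(w_n)$ with $w_n\in W_n$ belongs to $W_B$ if and only if
\begin{equation}\label{compatible}
\Omega_{w_{n+1}}|_n\in\K^\times\,\Omega_{w_n}\quad\text{for large } n.
\end{equation}
\end{proposition}

\begin{proof}
Condition \eqref{compatible} says that each root in $\Phi_{w_{n+1}}$ lies over a root in $\Phi_{w_n}$, and
that this defines a bijection $\Phi_{w_{n+1}}\to\Phi_{w_n}$. If $w$ is a word in the $\sigma_\alpha$ with
$\alpha$ in a finite set $S$, then $\Phi_{w_n}\subset\Z S_n$, and the condition follows from Lemma
\ref{stable}.

Conversely, assume \eqref{compatible}, and let $j$ be the eventual value of $\ell_n(w_n)$. Let $S_n$ be
the smallest subset of $\Pi_n$ with $\Phi_{w_n}\subset\Z S_n$. By (R1), $w_n\in W(S_n)$ and $|S_n|\leq j$.
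Let $\fa_n\subset\fn_n$ be the common kernel of the $\xi_\alpha$ with $\alpha\in\Phi_{w_n}$, and let $\fk_n$
be the largest ideal of $\fn_n$ contained in $\fa_n$. This ideal is $H_n$--stable, so it is spanned by
root vectors. For $\alpha\in\Pi_n$ we have
$$
x_\alpha\in\fk_n\iff\fu(\Pi_n\setminus\{\alpha\})\subset\fa_n\iff\alpha\notin S_n.
$$
Consequently the $\xi_\alpha$ with $\alpha\in S_n$ are a basis of the space of characters of the Lie
algebra $\fn_n/\fk_n$. Also $\fk_n\supset\fu(S_n)$. As there are only finitely many root systems of rank
at most $j$, the dimension of $\fn_n/\fk_n$ is bounded.

By \eqref{compatible} we have $\fa_{n+1}\cap\fn_n=\fa_n$, and hence $\fk_{n+1}\cap\fn_n\subset\fk_n$. This
gives a surjection and an injection
$$
\fn_n/\fk_n\ \twoheadleftarrow\ \fn_n/(\fk_{n+1}\cap\fn_n)\ \hookrightarrow\ \fn_{n+1}/\fk_{n+1}.
$$
So $\dim\fn_n/\fk_n$ is nondecreasing, and for large $n$ both maps are isomorphisms. Comparing
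characters, we see that the roots in $S_{n+1}$ lie over those in $S_n$, bijectively. Thus the sets $S_n$
come from a finite set $S$ of simple roots of $B$. For large $n$, the isomorphism of root systems in
Lemma \ref{stable} takes $\Phi_{w_{n+1}}$ to $\Phi_{w_n}$, so the induced isomorphism
$W(S_{n+1})\to W(S_n)$ takes $w_{n+1}$ to $w_n$. One word in the $\sigma_\alpha$, $\alpha\in S$, therefore
represents $w_n$ for all large $n$.
\end{proof}

In particular, for $w\in W_B$ the number $\ell_n(w_n)$ is eventually constant. We call it the {\it length}
$\ell_B(w)$.

\section{Dominant weights and highest weight modules}\label{weights}

For $w\in W_B$ and $\lambda\in\cP$ put $w\cdot\lambda:=(w_n\cdot\lambda_n)$. This sequence need not belong
to $\cP$. We now show that it does when its terms are dominant, and that the maps $e_n$ then respect the
relevant extreme weight vectors. For diagonal ind--groups, part (i) below is
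\cite[Proposition 25(ii)]{DP}.

\begin{proposition}\label{vectors}
Let $w\in W_B$ and $\lambda\in\cP$, and suppose that $\mu_n:=w_n\cdot\lambda_n$ is dominant for large $n$.
Let $v_n$ be a nonzero vector of weight $\nu_n:=w_n^{-1}\mu_n$ in $V_n:=V_{B_n}(\mu_n)$. Then, for large $n$,

{\rm (i)} $\mu_{n+1}|_n=\mu_n$, so that $w\cdot\lambda\in\cP_B^+$;

{\rm (ii)} $e_n(v_n)\in\K^\times v_{n+1}$.
\end{proposition}

\begin{proof}
Write $w$ as a word in the $\sigma_\alpha$ with $\alpha$ in a finite set $S$. Fix $m$ with $|\Pi_m|>|S|$
such that, for all $n\geq m$, this word represents $w_n$, the weight $\mu_n$ is dominant, and the
conclusions of Lemma \ref{stable} hold. Let $n\geq m$. By (R1) we have
$\nu_n=\lambda_n+\sum_{\alpha\in\Phi_{w_n}}\alpha$, and so $\nu_{n+1}|_n=\nu_n$.

There is an element $E\in U(\fn_n)$ which, in every finite--dimensional $\fg_n$--module $M$, maps the
weight space $M^{\nu_n}$ bijectively onto $M^{\mu_n}$. Indeed, if $\eta$ is an integral weight,
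$\alpha\in\Pi_n$, and $k=-\langle\eta,\alpha^\vee\rangle>0$, then
$x_\alpha^k:M^\eta\to M^{\sigma_\alpha\eta}$ is bijective by $sl(2)$--theory; finitely many such steps
lead from $\nu_n$ to the dominant weight $\mu_n$ in its orbit.

Take $M=V_{n+1}$. The vector $Ev_{n+1}$ is nonzero and has $\fh_n$--weight $\mu_n$. Let $\eta$ be any
$\fh_{n+1}$--weight occurring in it. Since $E\in U(\fn_{n+1})$, both $\eta-\nu_{n+1}$ and $\mu_{n+1}-\eta$
lie in $\Z_{\geq0}\Pi_{n+1}$. Their sum $\mu_{n+1}-w_{n+1}^{-1}\mu_{n+1}$ lies in $\Z S_{n+1}$. Hence
\begin{equation}\label{increment}
\mu_{n+1}-\eta\in\Z_{\geq0}S_{n+1}\quad\text{and}\quad
\mu_{n+1}|_n-\mu_n=(\mu_{n+1}-\eta)|_n\in\Z_{\geq0}S_n.
\end{equation}

(i) By \eqref{increment}, the sequence of dominant weights $\mu_n|_m$, $n\geq m$, has increments in
$\Z_{\geq0}S_m$. As $\Z S_n\to\Z S_m$ is injective, the increment is nonzero whenever
$\mu_{n+1}|_n\neq\mu_n$. If this happened infinitely often, $\mu_m+\Z S_m$ would contain infinitely many
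dominant weights. Any infinite subset of $\Z_{\geq0}^r$ has two distinct elements which are comparable
coordinatewise (Dickson's lemma). So two of these weights would differ by a nonzero dominant weight in
$\Z S_m$, contrary to (R3).

(ii) Once $\mu_{n+1}|_n=\mu_n$, formula \eqref{increment} and the injectivity of restriction on
$\Z S_{n+1}$ force $\eta=\mu_{n+1}$. Thus $Ev_{n+1}$ spans the highest weight line of $V_{n+1}$. So does
$Ee_n(v_n)=e_n(Ev_n)$. Both $v_{n+1}$ and $e_n(v_n)$ lie in $M^{\nu_n}$, where $E$ is injective, and
hence they are proportional.
\end{proof}

\section{$G/B$ and the Bott--Borel--Weil theorem}\label{bbw}

Let $\lambda\in\cP$. The $G_n$--equivariant line bundles $\cO_{-\lambda_n}$ on $G_n/B_n$, whose fibres at
the base points have weights $-\lambda_n$, define a line bundle $\cO_{-\lambda}$ on the ind--variety
$G/B=\varinjlim G_n/B_n$. Put $Y_n^j:=H^j(G_n/B_n,\cO_{-\lambda_n})$ and let $\pi_n:Y_{n+1}^j\to Y_n^j$ be
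the pullback. As in \cite{DP}, the starting point is the identification
\begin{equation}\label{limit}
H^j(G/B,\cO_{-\lambda})=\varprojlim\,(Y_n^j,\pi_n),
\end{equation}
an instance of the Mittag-Leffler principle, see \cite[Theorem 10.3]{DPW}. The terms of this system are
given by the classical theorem.

\begin{theorem}[Bott--Borel--Weil, \cite{B}, \cite{D}]\label{classical}
There is at most one $w_n\in W_n$ for which $w_n\cdot\lambda_n$ is dominant. If it exists and
$j=\ell_n(w_n)$, then $Y_n^j\cong V_{B_n}(w_n\cdot\lambda_n)^*$. In all other cases $Y_n^j=0$.
\end{theorem}

Here is the main result.

\begin{theorem}\label{main}
Let $G$ and $B$ be as in section \ref{notation}, and let $\lambda\in\cP$. Then
$H^j(G/B,\cO_{-\lambda})\neq0$ if and only if $w\cdot\lambda\in\cP_B^+$ for some $w\in W_B$ of length $j$.
This occurs for at most one $j$, and then
$$
H^j(G/B,\cO_{-\lambda})\cong V_B(w\cdot\lambda)^*
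$$
as dual $G$--modules.
\end{theorem}

The proof requires one lemma on the maps $\pi_n$. It is essentially contained in Tsanov's criterion
\cite{T}, and the cocycles in its proof are those of Kostant \cite{K}.

\begin{lemma}\label{pullback}
Suppose that, for large $n$, an element $w_n\in W_n$ of length $j$ makes $\mu_n=w_n\cdot\lambda_n$ dominant.
Let $v_n\in V_n=V_{B_n}(\mu_n)$ be a nonzero vector of weight $w_n^{-1}\mu_n$. Then there are
$G_n$--isomorphisms $Y_n^j\cong V_n^*$ for which the following hold.

{\rm (i)} If $\pi_n\neq0$, then $\Omega_{w_{n+1}}|_n\in\K^\times\Omega_{w_n}$.

{\rm (ii)} If $\Omega_{w_{n+1}}|_n\in\K^\times\Omega_{w_n}$, and $e:V_n\to V_{n+1}$ is a $G_n$--homomorphism
with $e(v_n)\in\K^\times v_{n+1}$, then $\pi_n$ is a nonzero multiple of $e^*$.
\end{lemma}

\begin{proof}
The variety $G_n/H_n$ is affine, and $G_n/H_n\to G_n/B_n$ is a locally trivial fibration whose fibre is
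the affine space $B_n/H_n$. By the polynomial Poincar\'e lemma, the direct image of its relative de Rham
complex, tensored with $\cO_{-\lambda_n}$, is a resolution of $\cO_{-\lambda_n}$. Its terms have no higher
cohomology, since both $G_n/H_n$ and the fibration are affine. So $Y_n^\bullet$ is the cohomology of the
complex of global sections
$$
C_n^\bullet=(\Lambda^\bullet\fn_n^*\otimes\K[G_n])^{\lambda_n}.
$$
Here the weight space is taken with $H_n$ acting on $\K[G_n]$ by right translations, and $G_n$ acts on
the complex by left translations. Pullback of relative forms is a map of resolutions, so $\pi_n$ is
induced by restriction in both tensor factors.

We have $\K[G_n]=\bigoplus V^*\otimes V$, summed over the simple $G_n$--modules $V$, where $\phi\otimes v$
stands for the function $c_{\phi,v}(g)=\phi(gv)$. The $V_n^*$--isotypic summand of $C_n^\bullet$ is
therefore $Z_n=V_n^*\otimes(\Lambda^\bullet\fn_n^*\otimes V_n)^{\lambda_n}$. The expression
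$$
e^{\rho_n}\operatorname{ch}(\Lambda^\bullet\fn_n^*\otimes V_n)
=\operatorname{ch}V_n\prod_{\alpha\in\Delta_n^+}(e^{\alpha/2}+e^{-\alpha/2})
$$
is $W_n$--invariant, so its coefficient at $e^{\lambda_n+\rho_n}$ equals its coefficient at the highest
term $e^{\mu_n+\rho_n}$, which is $1$. By (R1), $\Omega_{w_n}\otimes v_n$ has weight $\lambda_n$. Hence
$$
Z_n=\{\Omega_{w_n}\otimes c_{\phi,v_n}\mid\phi\in V_n^*\}\cong V_n^*.
$$
This summand is concentrated in degree $j$, and by Theorem \ref{classical} the other isotypic summands
are exact. Thus $Y_n^j=Z_n$, and
$$
\pi_n(\Omega_{w_{n+1}}\otimes c_{\phi,v_{n+1}})
=\Omega_{w_{n+1}}|_n\otimes \operatorname{pr}(c_{\phi,v_{n+1}}|_{G_n})\in Z_n,
$$
where $\operatorname{pr}$ is the projection $\K[G_n]\to V_n^*\otimes V_n$. If this tensor is nonzero, its
first factor is a nonzero multiple of $\Omega_{w_n}$. This proves (i). Under the assumptions of (ii),
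$c_{\phi,v_{n+1}}|_{G_n}$ equals $c_{\phi\circ e,v_n}$ up to a nonzero scalar independent of $\phi$, and
(ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H^j(G/B,\cO_{-\lambda})\neq0$. A nonzero element of the limit \eqref{limit} has nonzero
components for all large $n$, so $\pi_n\neq0$ for large $n$. Theorem \ref{classical} provides elements
$w_n$ of length $j$ with $w_n\cdot\lambda_n$ dominant. By Lemma \ref{pullback}(i) and Proposition
\ref{forms}, the sequence $w=(w_n)$ belongs to $W_B$. By Proposition \ref{vectors}(i),
$w\cdot\lambda\in\cP_B^+$.

Now let $w\in W_B$ have length $j$ and satisfy $w\cdot\lambda\in\cP_B^+$. By Propositions \ref{forms} and
\ref{vectors}(ii), Lemma \ref{pullback}(ii) applies with $e=e_n$ for large $n$. After rescaling the $e_n$
we thus have $\pi_n=e_n^*$, and \eqref{limit} becomes
$H^j(G/B,\cO_{-\lambda})\cong V_B(w\cdot\lambda)^*\neq0$. Finally, the uniqueness of $w_n$ in Theorem
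\ref{classical} implies that of $w$, and hence that of $j$.
\end{proof}

\begin{example}
Simplicity of the $\fg_n$ was used only through (R3), and it cannot be weakened to semisimplicity. Embed
$G_n=SL(2)^n$ in $G_{n+1}$ by repeating the last factor, and let $\lambda_n=(1,\ldots,1,-n-1)$. Then
$Y_n^1=V_{B_n}(\mu_n)^*$ with $\mu_n=(1,\ldots,1,n-1)$. The map $\pi_n$ is surjective, since it is induced by
the multiplication $H^0(\cO(1))\otimes H^1(\cO(-n-2))\to H^1(\cO(-n-1))$ on $\mathbb{P}^1$. However,
$\mu_{n+1}|_n\neq\mu_n$ for all $n$. So $H^1(G/B,\cO_{-\lambda})$ is the dual of a nonzero module with no
$B$--stable line. \hfill$\square$
\end{example}

\section{$W_B$ and diagonal ind--groups}\label{diagonal}

The ind--group $G$ is {\it diagonal} if the $\fg_n$ are classical and every nontrivial simple
$\fg_n$--constituent of the natural $\fg_{n+1}$--module is the natural $\fg_n$--module or its dual. Let
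$s_n$ be the number of these constituents. Theorem \ref{main} applies to such $G$. To obtain the
formulation in \cite{DP} it remains to compare $W_B$ with the group defined there, which we denote by
$\WDP$.

We recall the setting of \cite[sections 1 and 3]{DP}. All $\fg_n$ have the same type. Call $G$
{\it special} if this type is $B$ and $s_n>1$ for infinitely many $n$. Let $\Delta_n'$ be the set of long
roots if $G$ is special, and $\Delta_n$ otherwise, and put $W_n':=W(\Pi_n\cap\Delta_n')$. The inclusion
$\fg_n\subset\fg_{n+1}$ factors as the diagonal map into a subalgebra $\fg_n^{\oplus s_n}$. The Cartan
subalgebras are such that, for large $n$, the $i$-th copy of the root space of $\alpha\in\Delta_n'$ is
the root space of a root $\gamma_n^i(\alpha)\in\Delta_{n+1}'$. Each map $\gamma_n^i$ preserves Cartan
integers, and the images for different $i$ are orthogonal. There are injective homomorphisms
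$\tau_n^i:W_n'\to W_{n+1}'$ with $\tau_n^i(\sigma_\alpha)=\sigma_{\gamma_n^i(\alpha)}$.

For a sequence $t=(t_n)$ with $1\leq t_n\leq s_n$, let $W^t$ be the group of sequences $u=(u_n)$ with
$u_n\in W_n'$ and $u_{n+1}=\tau_n^{t_n}(u_n)$ for large $n$. The length of $u$ is $\lim\ell_n(u_n)$, possibly
infinite. In the restricted direct product of all the $W^t$, the length of an element is the sum of the
lengths of its components, and $\WDP$ is the subgroup of elements of finite length. If $w\in\WDP$ has
nontrivial components $u^1,\ldots,u^l$, one puts $w(n):=u_n^1\cdots u_n^l$ and
$w\cdot\lambda:=(w(n)\cdot\lambda_n)$.

\begin{proposition}\label{comparison}
The map $w\mapsto(w(n))$ is a length--preserving injective homomorphism $\WDP\to W_B$. It is bijective
unless $G$ is special and the short simple roots of the $\fg_n$ form a simple root $\alpha$ of $B$. In that
case $W_B$ is generated by the image and $\sigma_\alpha$.
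\end{proposition}

\begin{proof}
For positive $\alpha\in\Delta_n'$, the vector $x_\alpha\in\fn_{n+1}$ is the sum of its $s_n$ copies. So the
roots $\gamma_n^i(\alpha)$ are positive, and they are exactly the roots lying over $\alpha$. For $u\in W^t$ it
follows, as in \cite[Lemma 19]{DP}, that $\gamma_n^{t_n}$ embeds $\Phi_{u_n}$ in $\Phi_{u_{n+1}}$. If $u$ has
finite length, this embedding is eventually bijective, and $u\in W_B$ by Proposition \ref{forms}.

Let $u^k\in W^{t^k}$, $1\leq k\leq l$, have finite length, with the $t^k$ distinct. Choose $m$ so that
$u^k_{n+1}=\tau_n^{t_n^k}(u_n^k)$ and $\ell_n(u_n^k)$ is constant for $n\geq m$. Let $\Gamma_n^k$ be the image of
$\Delta_m'$ in $\Delta_n'$ under the composition of the maps $\gamma$ prescribed by $t^k$. Then $u_n^k$ is a
product of reflections along roots in $\Gamma_n^k$, and $\Phi_{u_n^k}\subset\Gamma_n^k$. Any two of the $t^k$
differ at some place after $m$, so for large $n$ the sets $\Gamma_n^k$ are mutually orthogonal. Hence the
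$u_n^k$ commute, and the inversion set of their product contains the disjoint union of the
$\Phi_{u_n^k}$. Since length is subadditive, the product has length $\sum_k\ell_n(u_n^k)$. Our map is
therefore a homomorphism which preserves length, and in particular it is injective.

Let $\alpha$ be a simple root of $B$. If $\alpha_m\in\Delta_m'$ for some large $m$, then for all $n\geq m$ we
have $\alpha_n\in\Delta_n'$ and $\alpha_{n+1}=\gamma_n^{t_n}(\alpha_n)$ with suitable $t_n$. So $\sigma_\alpha$ is
an element of length one in $W^t$, and lies in the image. Otherwise $G$ is special and $\alpha_n$ is the
unique short simple root for all large $n$.
\end{proof}

Outside the last case of Proposition \ref{comparison}, Theorem \ref{main} thus gives \cite[Theorem 27]{DP}
exactly as stated. In that last case the statement with $\WDP$ is false. Indeed, $\lambda=-\alpha$
satisfies $\sigma_\alpha\cdot\lambda=0$, so $H^1(G/B,\cO_{-\lambda})\cong\K$ by Theorem \ref{main}. But the only
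element of $W_n$ which makes $\lambda_n$ dominant is $\sigma_{\alpha_n}$, and it does not lie in $W_n'$. The
following example shows that this case does occur.

\begin{example}\label{typeB}
Let $G_n=Spin(U_n)$, where $\dim U_1=9$ and $U_{n+1}=U^1\oplus U^2\oplus U^3$ is the orthogonal sum of three
copies of $U_n$. Suppose that $U_n$ has an ordered basis $(P,y,N)$ in which the form is antidiagonal, $H_n$ is
diagonal, and $B_n$ is upper triangular; here $y$ is the middle vector, and $P$ and $N$ are the lists of
vectors before and after it. Denote copies by superscripts, put $z_\pm:=y^1\pm\sqrt{-1}\,y^2$, and give
$U_{n+1}$ the ordered basis
$$
P^1,\ P^2,\ z_+,\ P^3,\ y^3,\ N^3,\ z_-,\ N^2,\ N^1.
$$
The form is again antidiagonal, and we let $H_{n+1}$ and $B_{n+1}$ be the diagonal and upper triangular
subgroups. Since $H_n$ fixes $y$, and $B_n$ fixes $y$ modulo the span of $P$, these groups map into $H_{n+1}$
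and $B_{n+1}$. The copies of long root spaces are root spaces, and
$\fh_{n+1}\subset so(U^1\oplus U^2)\oplus so(U^3)$, so we are in the setting of \cite{DP} with $s_n=3$.

Let $\alpha_n$ be the short simple root and $p$ the last vector of $P$. Up to a nonzero scalar,
$\xi_{\alpha_n}(x)$ is the coefficient of $p$ in $xy$, and $\xi_{\alpha_{n+1}}(x)$ is the coefficient of $p^3$ in
$xy^3$. Hence $\alpha_{n+1}$ lies over $\alpha_n$, and $(\alpha_n)$ is a simple root of $B$. The step of \cite{DP}
which fails here is Corollary 30(i). Its proof uses a second pairing of the three copies, and the
subalgebra attached to that pairing does not contain $\fh_{n+1}$. \hfill$\square$
\end{example}

\end{document}
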